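\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[equation]{}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\G}{\mathbf G}\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}\newcommand{\LL}{\mathcal L}\newcommand{\II}{\mathcal I}
\newcommand{\sS}{\mathscr S}\newcommand{\rK}{\mathrm K}
\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\Adm}{\mathrm{Adm}}\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pic}{\mathrm{Pic}}\newcommand{\Fl}{\mathrm{Fl}}\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ad}{\mathrm{ad}}\newcommand{\scn}{\mathrm{sc}}

\begin{document}
\title[Uniqueness of integral models]{Uniqueness of integral models of Shimura varieties with parahoric level structure}
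\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the integral models of Shimura varieties of abelian type constructed by Kisin, Pappas and Zhou are determined by their extension property, their \'etale local structure, the number of Hecke orbits of components of their special fibers, and compatibility with Iwahori level. No shtuka or display enters this characterization, and ramification is unrestricted. Neither of the last two conditions can be dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}
Let $(\G,X)$ be a Shimura datum of abelian type, let $p>2$, and let $E$ be the completion of the reflex field at a place above $p$. Fix a parahoric subgroup $\rK_p\subset\G(\Q_p)$. Let $\mathcal G^\ad$ be the corresponding parahoric group scheme of the adjoint group and $\MM$ the local model over $\OO_E$. Put $k=\overline{\mathbb F}_p$.

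By a \emph{model of level $\rK_p$} we mean a system of normal, flat, quasi-projective $\OO_E$-schemes $\sS_{\rK^p}$ with generic fibers $\Sh_{\rK_p\rK^p}(\G,X)_E$, for sufficiently small $\rK^p$, with finite \'etale transition maps and an extension of the action of $\G(\A_f^p)$. We write $\sS$ for the system and for its limit. The main theorem of Kisin, Pappas and Zhou \cite[Thm.~1.1.2, Cor.~1.1.3]{KPZ} provides a model with the following properties.
\begin{enumerate}
\item $\sS(R)=\sS(R[1/p])$ for every discrete valuation ring $R$ over $\OO_E$ of mixed characteristic.
\item Every $k$-point of $\sS_{\rK^p}$ has the same strict henselization, over $\OO_E^{\rm sh}$, as some $k$-point of $\MM$.
\item There is a $\G(\A_f^p)$-equivariant $\mathcal G^\ad$-torsor over $\sS$ with a smooth, $\mathcal G^\ad$-equivariant, $\G(\A_f^p)$-invariant morphism $q$ to $\MM$.
\end{enumerate}
We call it the \emph{KPZ model}. Whether such properties determine a model at general parahoric level was left open by Pappas \cite{P1}. The characterizations found since require the model to carry a display or a shtuka.

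\begin{para}
We strengthen the theorem of \cite{KPZ} to an existence and uniqueness statement. Let $\G^\scn$ be the simply connected cover of the derived group. A \emph{Hecke orbit} will always be an orbit for the correspondences given by $\G^\scn(\A_f^p)$. Consider two more conditions.
\begin{enumerate}
\item[(4)] For every connected component of $\sS_{\rK^p}\otimes\OO_{\bar E}$, the irreducible components of its special fiber form as many Hecke orbits as $\MM_k$ has irreducible components.
\item[(5)] For some Iwahori subgroup of $\rK_p$, there is a model of that level which satisfies (1), (2), (4) and maps to $\sS$, extending the projection of Shimura varieties.
\end{enumerate}
At Iwahori level, (5) follows from the other conditions.
\end{para}

\begin{thm}\label{main}
Let $p>2$, let $(\G,X)$ be of abelian type and let $\rK_p$ be any parahoric subgroup. Up to unique isomorphism there is exactly one model of level $\rK_p$ satisfying {\rm(1), (2), (4)} and {\rm(5)}. It is the KPZ model. In particular, these conditions imply {\rm(3)}.
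\end{thm}

Here morphisms between models of the same level are required to be the identity on generic fibers. The proof gives some further statements.

\begin{thm}\label{compl}
Let $\sS$ be the KPZ model and $\sS'$ a model of the same level satisfying {\rm(1)}.
\begin{itemize}
\item[(a)] Suppose the level is Iwahori and $\sS'$ satisfies {\rm(2)}. Then $\sS'_{\rK^p}\otimes k$ has at least as many irreducible components as $\sS_{\rK^p}\otimes k$, with equality only if $\sS'=\sS$.
\item[(b)] Suppose the KPZ model of Iwahori level maps to $\sS'$, extending the projection. Then this map factors through $\sS$.
\item[(c)] Suppose $\MM$ and $\sS'$ are smooth. Then $\sS'=\sS$.
\end{itemize}
\end{thm}

Thus the Iwahori model is the unique minimal model with the prescribed singularities, and the other parahoric models are its universal quotients. The statement one would most naturally hope for, that (1)--(3) suffice, is false.

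\begin{prop}\label{examples}
There is a model satisfying {\rm(1)--(4)} which is not the KPZ model. There is also a model of Iwahori level satisfying {\rm(1)} and {\rm(2)} which is not the KPZ model.
\end{prop}

In the first example $q$ is not surjective. We do not know whether (5) can be replaced by (3) together with the surjectivity of $q$.

\subsection{Strategy of the proof}
\begin{para}
The classical approach is to extend an abelian scheme across a subset of codimension two. This can fail over ramified bases, even for smooth schemes \cite{VZ}. We use birational geometry instead.

Suppose first that the level is Iwahori. The pair $(\MM,\MM_k)$ is log canonical, and the canonical bundle of $\sS$ is positive on curves that lie in an isogeny class. It follows that each point of the zero-dimensional Kottwitz--Rapoport stratum of $\sS$ is dominated by a point of $\sS'$ with the same singularity. The tubes of the two points are nested and have the same $p$-adic volume, so they coincide. Hence the two models agree near that stratum.

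The main difficulty is to exclude flips away from it. We average an ample class of $\sS'$ over Hecke correspondences; the limit comes from the local model. We then show that such a class is non-negative on all curves in isogeny classes once it is non-negative on certain curves through the zero-dimensional stratum. The negativity lemma now gives $\sS'=\sS$. The same curves control the passage to larger parahorics.
\end{para}

\subsection{Relation to earlier work}
\begin{para}
At hyperspecial level, uniqueness follows from the extension property of Milne and Moonen. Vasiu and Zink \cite{VZ} treat smooth models when the ramification index is at most $p-1$, and Madapusi and Youcis \cite{MY} give a characterization at hyperspecial level by integral $p$-adic Hodge theory. At parahoric level, Pappas \cite{P2} characterizes models of Hodge type by displays, and Pappas and Rapoport \cite{PR2} characterize general models by shtukas. The KPZ models satisfy the axioms of \cite{PR2} by \cite{D1,DY}. We use this for $\sS$, but assume no structure of this kind on $\sS'$.

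Several ideas come from elsewhere. The comparison of polarizations goes back to Matsusaka and Mumford, and the use of $p$-adic volumes to Weil and Batyrev. The determinant bundles of \S\ref{s:LM} are those of Zhu \cite{Zh}; for the Gorenstein property in the case of $\mathrm{GL}_n$ see \cite{Pe}. Short admissible elements are studied in \cite{GHR}. Our verification of (4) follows Oort \cite{O2}, G\"ortz--Yu \cite{GY} and van Hoften \cite{vH}, who prove closely related results in special cases.
\end{para}

\subsection{Organization of the paper}
In \S\ref{s:LM} we study line bundles and singularities of local models. In \S\ref{s:ADLV} we describe the degrees of curves in affine Deligne--Lusztig varieties. In \S\ref{s:SV} we prove (4) and construct the Hecke average. The main results are proved in \S\ref{s:U}.

\medskip\noindent
\textbf{Notations:} Put $W=W(k)$, with Frobenius $\sigma$. Let $\OO$ be the ring of integers of a sufficiently large finite extension of $\breve E$, with uniformizer $\pi$. Unless stated otherwise, schemes are base changed to $\OO$; those with reduced special fiber stay normal. Divisor classes have real coefficients, and for them ``Cartier'' means $\R$-Cartier. A \emph{curve} is a non-constant map from a smooth connected projective curve over $k$, or from its perfection.

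We use the \emph{negativity lemma} \cite[\S2]{B+}: if $r$ is a projective birational morphism of normal excellent schemes, $-D$ is $r$-nef and $r_*D\ge0$, then $D\geq 0$, and each fiber of $r$ is contained in the support of $D$ or disjoint from it.

\section{Local models}\label{s:LM}

In this section we compute the Picard group and the canonical class of a local model of Iwahori level, and we show that it is log canonical.

\subsection{Preliminaries}
\begin{para}
Put $G=\G^\ad_{\Q_p}$ and write $G_{\breve\Q_p}=\prod_jG_j$ with $G_j$ simple. Fix a $\sigma$-stable alcove $\mathbf a$ in a $\sigma$-stable apartment over $\breve\Q_p$. Let $\II$ be its Iwahori group scheme and $S=\bigsqcup_j S_j$ its set of simple reflections. For $s\in S_j$, let $z_s$ be the vertex of the $j$-th factor of $\mathbf a$ opposite to the wall of $s$, and let $\alpha_s$ be the vector part of the simple affine root.

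Parahorics containing $\II$ correspond to $\sigma$-stable subsets $J\subset S$ which generate a finite group $W_J$. Let $w_J$ be its longest element and $M_J$ the local model. Put $M=M_\emptyset$. The $\II$-orbits in $M_k$ are indexed by the admissible set $\Adm$. Its maximal elements are the translations $t^\lambda$, where $\lambda$ runs over an orbit $\Lambda$ of the finite Weyl group. They give the components $M^\lambda$ of $M_k$. Its minimal element $\tau$ has length zero, and we also write $\tau$ for the $\II$-fixed point of $M_k$.

Call $j$ \emph{active} if the Hodge cocharacter $\mu$ is non-trivial on $G_j$. Let $S^a$ be the union of the $S_j$ with $j$ active.
\end{para}

\begin{para}\label{constr}
We recall the construction of $M_J$ from \cite[\S3.2]{KPZ} and \cite{Le}. It is a product over the active $j$. After a central extension, the $j$-th factor of the group is $\Res_{F/\breve\Q_p}H$, where $H$ is classical, splits over an extension of degree $m\le2$, and has $p\nmid|\pi_1(H^{\rm der})|$. Let $P(u)=\prod_i(u-\xi_i^m)$, with $\xi_i\in\OO$, be the minimal polynomial of a uniformizer of $F$. Each parahoric of $H$ lifts to a smooth affine group scheme over $W[u]$, which splits over $W[v^{\pm1}]$, where $v^m=u$. The local model is the closure of a flag variety $\mathcal F_j$ in the Grassmannian of torsors trivialized away from $P=0$.

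The scheme $M_J$ is Cohen--Macaulay \cite{HaR}. Its special fiber is a reduced union of Schubert varieties, which are normal and compatibly Frobenius split \cite{PR1}.

Given $\lambda\in\Lambda$, choose a conjugate $(\lambda_i)_i$ of $\mu$ which lifts $\lambda$ and is dominant for a Borel subgroup of $H$ defined over $F$. The element
\[
g_\lambda=\mathrm{Nm}_{W[v]/W[u]}\Big(\prod\nolimits_i\lambda_i(v-\xi_i)\Big)
\]
of the maximal torus gives a section of the smooth locus of $M$ with reduction $t^\lambda$. The sign convention for $\mu$ will play no role.
\end{para}

\subsection{Determinant bundles}
\begin{para}
For lattices $L,L'\supset N$ put $\det(L:L')=\det(L/N)\otimes\det(L'/N)^{-1}$. For $s\in S_j$, let $L_s$ be the Lie algebra over $W[u]$ of the group scheme attached to $z_s$. Let $\LL_s$ be the line bundle on $M$ with fiber $\det(L_s:gL_s)$ at $g$, for the adjoint action. The facet of type $J\cap S_j$ gives in the same way a line bundle $\LL_{J,j}$ on $M_J$. Put $\LL_J=\sum_j\LL_{J,j}$. Finally, let $\chi_s$ be the sum of the positive roots of the reductive quotient at $z_s$.
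\end{para}

\begin{prop}\label{pic}
\begin{itemize}
\item[(a)] For $s\in S_j$, both $\LL_s$ and $\LL_{J,j}$ have generic fiber $-2K_{\mathcal F_j}$.
\item[(b)] The $\LL_s$, $s\in S^a$, form a basis of $\Pic(M)_\R$.
\item[(c)] Suppose $\sum_{s\in S_j}c_s=0$ for all $j$. Then $\sum c_s\LL_s$ is the class of a vertical divisor whose coefficient along $M^\lambda$ is a fixed non-zero multiple of $\sum c_s\langle\chi_s,\lambda\rangle$.
\item[(d)] $M$ is Gorenstein and $\LL_\emptyset=-2K_M$. The class $-K_M$ has degree one on every Schubert curve.
\end{itemize}
\end{prop}

\begin{proof}
We may treat one factor at a time. Let $L$ be the Lie algebra attached to $\mathbf a$.

(a) In the generic fiber $u$ is invertible along $P=0$, so all the lattices agree. There $L/(L\cap gL)$ is the tangent bundle. The invariant form on the Lie algebra gives a pairing $\mathrm{Res}_{P=0}(X,Y)\,du/u$, which identifies $gL/(L\cap gL)$ with its dual.

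(b) The Schubert curves in $M_k$ are those of the elements $\tau s'$, $s'\in S^a$; see Lemma \ref{short}. On such a curve the lattice $gL_s$ moves only if $s=s'$, so $\LL_s$ has positive degree in that case and degree zero otherwise. A class of degree zero on all Schubert curves is trivial on all Schubert varieties. It is therefore numerically trivial, and hence trivial, on the generic fiber. So it is vertical, and by Zariski's lemma it is a multiple of $M_k$.

(c) By (a), $\LL_s-\LL_\emptyset$ is canonically trivial on the generic fiber. Along the section $g_\lambda$ it is $\det(L_s/L)\otimes\det(g_\lambda L_s/g_\lambda L)^{-1}$. The module $L_s/L$ is killed by $u$ and has determinant $-\chi_s$. So the order of the trivialization is, up to sign, the valuation of $\chi_s(g_\lambda|_{v=0})$. This is $\langle\chi_s,\lambda\rangle$, if the apartment is normalized by the valuation of $\OO$.

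(d) We first show that the isomorphism in (a) extends over the smooth locus. This can be checked along the sections $g_\lambda$. Write $L=\mathfrak t\oplus\mathfrak u^+\oplus\mathfrak u^-$, using the Borel subgroup of \ref{constr}. Then $g_\lambda\mathfrak u^+\subset\mathfrak u^+$ and $g_\lambda\mathfrak u^-\supset\mathfrak u^-$, with $\OO$-free quotients. The first quotient is the tangent space, because the orbit map is smooth.

The module $\mathfrak u^+\oplus\mathfrak u^-$ has a $W[u]$-basis of root vectors $X_\beta$, where $\beta$ runs over the real affine roots with $0<\beta<1$ on $\mathbf a$, and $uX_\beta=X_{\beta+1}$. Normalize the invariant form to take the values $1$ or $2$ on opposite vectors of a Chevalley basis. Then $X_\beta$ pairs only with the basis vector $X_{1-\beta}$, and the value is $u$ times a unit since $p>2$. Thus $\mathfrak u^+$ and $\mathfrak u^-$ are dual for $u^{-1}(\ ,\ )$. The residue pairing between the two quotients is therefore perfect, and $\LL_\emptyset=-2K_M$.

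A simple reflection changes the sign of just one positive real affine root. Comparing torus weights at the two fixed points, we see that $\LL_\emptyset$ has degree two on each Schubert curve. So it is a square on the affine flag variety \cite[Prop.~10.1]{PR1}. It is then a square on $M$, since $H^2(M,\mu_2)=H^2(M_k,\mu_2)$. The class group of $M$ is an extension of $\Pic(\mathcal F_j)$ by $\Z^\Lambda/\Z(1,\dots,1)$, hence is torsion free. It follows that $\omega_M$ is invertible.
\end{proof}

\subsection{Log canonical singularities}

\begin{prop}\label{lc}
The pair $(M,M_k)$ is log canonical. If $y\in M(k)$ and $y\neq\tau$, there is a function $z$ vanishing at $y$ such that $(M,M_k+\operatorname{div}z)$ is log canonical near $y$.
\end{prop}

\begin{proof}
Put $B=\operatorname{Spec}\OO[\![\theta]\!]$. In \ref{constr}, replace $\xi_i$ by $\xi_i+a_i\theta$, where the $a_i\in W^\times$ have distinct $m$-th powers modulo $p$. We get a Grassmannian over $B$, which we embed in that of a general linear group. Let $B^\circ$ be the open set where the roots of $P$ are distinct and non-zero. Over $B^\circ$ the Grassmannian contains the family of flag varieties of type $\mu$.

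The sections $g_\lambda$ are defined over all of $B$. So the flat limit of this family along any discrete valuation centered at the closed point of $B$ contains the orbits of the $t^\lambda$. It therefore contains $M_k$. It has the same Hilbert polynomial as $M_k$, so it equals $M_k$. By Zariski's main theorem the map from $B^\circ$ to the Hilbert scheme extends to $B$. We obtain a flat family $\mathbf M\to B$ whose restriction to $\theta=0$ is $M$ and whose restriction $\mathbf M_k$ to $\pi=0$ has smooth generic fiber. Both $\mathbf M$ and $\mathbf M_k$ are normal and Gorenstein.

Since $M_k$ is Gorenstein and $F$-pure, the pair $(\mathbf M_k,M_k)$ is $F$-pure. Since $\mathbf M_k-M_k$ is regular, $(\mathbf M_k,(1-\epsilon)M_k)$ is strongly $F$-regular for small rational $\epsilon>0$ \cite{HW}. By \cite{MSTWW}, a pair $(Y,D+\Delta)$ of mixed characteristic is plt along $D$ if $D$ with its different is strongly $F$-regular. Hence $(\mathbf M,\mathbf M_k+(1-\epsilon)M)$ is plt, and $(\mathbf M,\mathbf M_k+M)$ is log canonical. Adjunction to $M$ proves the first claim. This direction of adjunction needs only resolution of excellent surfaces \cite[\S4.1]{Ko}.

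If $y\ne\tau$, the vector field of some one-parameter root subgroup of $\II$ does not vanish at $y$. Choose $z$ with non-zero derivative along it and put $N=\operatorname{div}z$. The action map $\A^1\times N\to M$ is \'etale at $(0,y)$. So $(N,N_k)$ is log canonical, and so is its product with $(\A^1,0)$.
\end{proof}

\begin{para}
Let $Y$ be normal and flat over $\OO$, and let $\xi$ be a rational section of $\omega_{Y/\OO}$. Call $\xi$ \emph{logarithmic} if $\pi^{-1}\xi$ has at most a simple pole along every divisor over $Y$. If $\xi$ is a generator, then $\xi/z$ is logarithmic exactly when $(Y,Y_k+\operatorname{div}z)$ is log canonical.
\end{para}

\begin{lemma}\label{flag}
Let $\xi$ generate $\omega_M$ at $\tau$. There is a valuation $\nu$ with center $\tau$ and residue field $k$ with the following property. If $h\xi$ is logarithmic near the center of $\nu$ on some birational model, then $\nu(h)\ge0$. The same holds after \'etale localization.
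\end{lemma}

\begin{proof}
Let $Z\to M^\lambda$ be a Demazure resolution. Its boundary $\partial Z=Z_1+\dots+Z_n$ has normal crossings, and $\bigcap Z_i$ is a point over $\tau$. Ramanathan's formula (see \cite[\S9]{PR1}) says that $-(K_Z+\partial Z)$ is the pullback of the line bundle of degree one on all Schubert curves. By Proposition \ref{pic}(d), $\omega_Z(\partial Z)$ is thus the pullback of $\omega_M$. Units on the open cell are constant, so the restriction of $\xi$ generates $\omega_Z(\partial Z)$ at $\bigcap Z_i$.

Let $\nu$ be the lexicographic valuation of rank $n+1$ given by the flag $M^\lambda$, $Z_1$, $Z_1\cap Z_2,\dots$. If $h\xi$ is logarithmic, the first coordinate of $\nu(h)$ is non-negative. If it is zero, the residue of $\pi^{-1}h\xi$ is again logarithmic, by adjunction. So the second coordinate is non-negative, and we continue in this way.
\end{proof}

\section{Curves in affine Deligne--Lusztig varieties}\label{s:ADLV}

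In this section we find finitely many curves whose degrees generate those of all curves.

\subsection{Degrees}
\begin{para}\label{degrees}
Let $\Fl_J$ be the Witt vector affine flag variety of $G$ of type $J$, and put $\Fl=\Fl_\emptyset$. Using the Lie algebras of the parahorics over $W$, define line bundles $\Delta_s$ on $\Fl$ and $\Delta_J$ on $\Fl_J$ by the formulas which defined $\LL_s$ and $\LL_J$. Here we include the inactive factors. The $\Delta_s$ are nef. The bundle $\Delta_J$ is ample, and its pullback to $\Fl$ is a positive combination of the $\Delta_s$ with $s\notin J$; see \cite{BS} and \cite[\S3]{AGLR}.

For $b\in G(\breve\Q_p)$ put $\Phi=b\sigma$. Let $X(b)\subset\Fl$ be the locus of $g$ for which the position of $(g,\Phi g)$ lies in $\Adm$. For a curve $C$ in $X(b)$, set
\[
d_s=\Delta_s\cdot C\geq0,\qquad e_s=p\,d_{\sigma^{-1}s}-d_s .
\]
Thus $e_s$ is the degree of the relative determinant of the lattices attached to $z_s$ at $g$ and at $\Phi g$. It vanishes for $s\notin S^a$. Hence the vector $\mathbf d(C)=(d_s)_{s\in S^a}$ determines all the $d_s$ linearly.

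For $s\in S^a$, let $h\ge1$ be minimal with $\sigma^hs\in S^a$. Put $\varsigma s=\sigma^hs$, $Q_s=p^h$ and $\gamma s=\tau(\varsigma s)\tau^{-1}$. For real numbers $c_s$ we then have
\begin{equation}\label{linear}
\sum_{s\in S^a}c_se_s=\sum_{s\in S^a}(Q_sc_{\varsigma s}-c_s)\,d_s .
\end{equation}
\end{para}

\subsection{Test curves}

\begin{lemma}\label{short}
Let $s\neq s'$ be in $S^a$. Then $s\tau\in\Adm$. Also $ss'\tau\in\Adm$, unless $s'=\tau s\tau^{-1}$ and the factor containing $s$ has type $\tilde A_{n-1}$, with $\Lambda$ the orbit of $\varpi_1^\vee$ or $\varpi_{n-1}^\vee$.
\end{lemma}

\begin{proof}
As $\Adm$ is a product, we may assume that there is one factor. Put $w_\lambda=t^\lambda\tau^{-1}$. Then $w_\lambda z_s=\tau^{-1}z_s+\lambda$. So at most one $w_\lambda$ fixes $z_s$, that is, omits the letter $s$. This proves $s\tau\in\Adm$. If $s$ and $s'$ commute, the rank is at least two and $|\Lambda|\ge3$. Then some $w_\lambda$ contains both letters, and $ss'\tau\in\Adm$.

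Suppose they do not commute and $ss'\tau\notin\Adm$. In a reduced word for $w_\lambda$, no $s$ precedes an $s'$, so $w_\lambda\in W_{S-s}W_{S-s'}$. Therefore
\[
\tau^{-1}z_{s'}+\Lambda\subset W_{S-s}\,z_{s'} .
\]
The left side affinely spans the apartment and lies on a sphere with center $\tau^{-1}z_{s'}$. The right side lies on a sphere with center $z_s$. Hence $\tau z_s=z_{s'}$ and $z_{s'}-z_s\in\Lambda$. Translation by $z_{s'}-z_s$ thus preserves the set of walls, which forces both vertices to be special. Two special nodes of an affine Dynkin diagram are adjacent only in type $\tilde A_{n-1}$, and then $z_{s'}-z_s$ is conjugate to $\varpi^\vee_1$ or $\varpi^\vee_{n-1}$.
\end{proof}

\begin{para}\label{test}
Call $s\in S^a$ \emph{exceptional} if its factor is of the type described in Lemma \ref{short} and $\varsigma s=s$. This factor is then the only active one in its $\sigma$-orbit. Number its reflections by $\Z/n$ so that $\tau s_i\tau^{-1}=s_{i+1}$. In an element of $\Adm\,\tau^{-1}$ each letter occurs at most once, and $s_{i+1}$ precedes $s_i$ if both occur. There are two cases.
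\begin{itemize}
\item \emph{Lubin--Tate case:} $\varsigma$ is the identity. This factor of $X(b)$ parametrizes isogenies of one-dimensional divisible modules. It is discrete, so its $d_s$ vanish on every curve.
\item \emph{Unitary case:} $n\ge3$ and $\varsigma$ is a reflection. If $s_i$ is exceptional, then $s_{i\pm1}$ are not, and $\gamma$ interchanges $s_i$ and $s_{i+1}$.
\end{itemize}

Now let $b$ be a representative of $\tau$, so that $\Phi$ fixes $\mathbf a$. The \emph{test curves} are the following curves of the form $\{(c,\Phi c,\dots,\Phi^{h-1}c)\}$, where $c$ moves in the flag variety of one active factor and the remaining coordinates are those of the base point.

For $s$ not exceptional, let $c$ run over the Schubert curve of $s$. The position is at most $s\tau$ if $\gamma s=s$, and at most $s\,\gamma(s)\,\tau$ otherwise. It is admissible by Lemma \ref{short}. The vector $\mathbf d$ is supported at $s$.

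For $s_i$ exceptional in the unitary case, $\Phi^h$ acts on the flag variety of type $\{s_i,s_{i+1}\}$ as the Frobenius of $\mathrm U_3$. Let $c$ run over the closed Deligne--Lusztig curve of $s_{i+1}$. Then $\mathbf d$ is supported at $\{i,i+1\}$. As $c$ and $\Phi^hc$ have the same $i$-th vertex, $d_i=Qd_{i+1}$, where $Q=Q_{s_i}$.

Every test curve passes through the base point, whose position is $\tau$.
\end{para}

\begin{prop}\label{cone}
For any $b$ and any curve $C$ in $X(b)$, the vector $\mathbf d(C)$ is a non-negative combination of the vectors of the test curves.
\end{prop}

\begin{proof}
By \ref{test}, it is enough to show that $Qd_{i+1}\ge d_i$ when $s_i$ is exceptional in the unitary case. In the active factor, view $g$ and $\Phi g$ as increasing lattice chains $\mathcal E_\bullet$ and $\mathcal E'_\bullet$, indexed by types of vertices. The $\Delta_s$ are a common multiple of the usual determinant bundles. The degrees of $\mathcal E'_i$ and $\mathcal E'_{i+1}$ are $d'_i=Qd_{i+1}$ and $d'_{i+1}=Qd_i$.

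If $\mathcal E_i=\mathcal E'_i$, we have equality. Otherwise $s_i$ occurs in the generic position. By the order of the letters, $\mathcal E_i$ and $\mathcal E'_i$ both lie between $\mathcal E_{i-1}$ and $\mathcal E'_{i+1}$. The map of line bundles $\mathcal E_i/\mathcal E_{i-1}\to\mathcal E'_{i+1}/\mathcal E'_i$ is non-zero, so $d_{i-1}-d_i\le d'_i-d'_{i+1}$. Hence $Qd_{i+1}\ge(Q-1)d_i+d_{i-1}\ge d_i$.
\end{proof}

\subsection{Curves in fibers}
Call $C$ a \emph{$J$-curve} if it is contracted in $\Fl_J$, that is, if $d_s=0$ for $s\notin J$. Call $\lambda$ \emph{$J$-dominant} if $\langle\alpha_s,\lambda\rangle\ge0$ for $s\in J$.

\begin{lemma}\label{finite}
Suppose that on each $\Q_p$-simple factor, either $\lambda$ or $-\lambda$ is $J$-dominant. Then no $J$-curve has generic position $t^\lambda$.
\end{lemma}

\begin{proof}
We use B\'edard's argument, cf.~\cite[\S6]{HeR}, on one $\Q_p$-simple factor at a time. The element $t^\lambda$ is minimal in $W_Jt^\lambda$ or in $t^\lambda W_J$. Let $R$ be the residue of type $J$ in the building which contains the curve. A general point $c$ of the curve satisfies $c=\mathrm{proj}_R(\Phi^{\pm1}c)$, with a fixed sign. Put $R_0=R$ and $R_{i+1}=\mathrm{proj}_R(\Phi^{\pm1}R_i)$. These residues contain $c$ and decrease to some $R_\infty$. On this flag variety, $\mathrm{proj}_R\circ\Phi^{\pm1}$ is a $\sigma^{\pm1}$-linear automorphism, so it has finitely many fixed points.
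\end{proof}

\begin{lemma}\label{algebra}
Let $(c_s)_{s\in S^a}$ be real numbers with $\sum_{s\in S_j}c_s=0$ for all $j$. Assume:
\begin{itemize}
\item[(i)] $\sum c_se_s\ge0$ on the test curves that are $J$-curves;
\item[(ii)] on each $\Q_p$-simple factor, $\sum c_s\langle\chi_s,\lambda-w_J\lambda\rangle=0$ for all $J$-dominant $\lambda\in\Lambda$.
\end{itemize}
Then $\sum c_se_s=0$ on every $J$-curve.
\end{lemma}

\begin{proof}
On a $J$-curve, $e_s=0$ for $s\notin J$ and for $s$ in a Lubin--Tate factor. We show that $c_s=0$ for the remaining $s$.

For $s,s'\in S_j$, the number $\langle\chi_{s'},\alpha_s^\vee\rangle$ is $2$ if $s'\ne s$, and is at most $0$ if $s'=s$. Hence $\langle\sum c_{s'}\chi_{s'},\alpha_s^\vee\rangle=-\kappa_sc_s$ with $\kappa_s>0$. Write $\lambda-w_J\lambda=\sum_{s\in J}n_s\alpha_s^\vee$, where $n_s\ge0$. Then (ii) reads
\begin{equation}\label{sum}
\sum\nolimits_{s\in J}\kappa_sn_sc_s=0 .
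\end{equation}
For each $s\in J\cap S^a$, some $J$-dominant $\lambda$ is non-central on the connected component of $J$ containing $s$, and then $n_s>0$. So it suffices to prove $c_s\ge0$.

If $s\in J$ is not exceptional, (i) and \eqref{linear} give $Q_sc_{\varsigma s}\ge c_s$. Going once around the $\varsigma$-orbit gives $c_s\ge0$.

Let $s_i\in J$ be exceptional in the unitary case, and let $J_0$ be its connected component in $J$. It contains no other exceptional reflection. For a suitable $\lambda$, the difference $\lambda-w_J\lambda$ is the highest coroot of $J_0$, and \eqref{sum} becomes $\sum_{s\in J_0}c_s=0$. If $J_0=\{s_i\}$ we are done. Otherwise $s_{i\pm1}\in J_0$ and $c_{i-1}\le-c_i$. The Deligne--Lusztig test curve gives $Q(Q-1)c_i+Qc_{i-1}-c_{i+1}\ge0$. Hence $Q(Q-2)c_i\ge c_{i+1}\geq0$, and $Q>2$.
\end{proof}

\section{Shimura varieties}\label{s:SV}

In this section we consider only KPZ models. Fix $\rK^p$ and a geometric connected component, and let $\sS_J$ be the corresponding component over $\OO$ at level $J$. We view (3) as a smooth map $q$ from $\sS_J$ to the quotient stack of $M_J$. Put
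\[
\omega_s=-q^*\LL_s,\qquad \omega_{J,j}=-q^*\LL_{J,j},\qquad \omega_J=-q^*\LL_J .
\]
These make sense because a multiple of any divisor class on $M_J$ has a unique equivariant structure. The finitely many points of $\sS_\emptyset(k)$ over $\tau$ are called \emph{minimal}.

\subsection{Known properties}\label{known}
We use the following facts.
\begin{itemize}
\item[(A)] The projection extends to $f:\sS_\emptyset\to\sS_J$ \cite{PR2,DY}. It is proper by (1).
\item[(B)] $\sS_J$ has a finite \'etale cover by a component of a parahoric model of Hodge type, compatibly with $q$ and with $\G^\scn(\A_f^p)$. That model is finite over a moduli space $\mathcal A_g$ of principally polarized abelian varieties. See \cite[\S4.6]{KP} and \cite[\S7]{KPZ}.
\end{itemize}
The other facts concern these models of Hodge type.
\begin{itemize}
\item[(C)] The map $q$ is given by the Hodge filtration, $M_J$ is a closed subscheme of the Grassmannian, and the completed local rings are quotients of the deformation rings of the $p$-divisible groups \cite[Thm.~7.1.3 and its proof]{KPZ}.
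\item[(D)] The perfect special fiber carries a shtuka $\sigma^*\mathcal E\dashrightarrow\mathcal E$, compatible with $f$, and $q$ is the position of $\mathcal E$ relative to $\sigma^*\mathcal E$ \cite{PR2,D1}.
\item[(E)] Let $x$ be a $k$-point with isocrystal $b$, and let $I_x$ be its group of tensor-preserving self-quasi-isogenies. The isogeny class of $x$ is $I_x(\Q)\backslash X(\mu,b)_J\times\G(\A_f^p)/\rK^p$. This uniformization respects shtukas and $f$, and extends to the tube of the isogeny class \cite{GLX,D1,D2}. The components of $X(\mu,b)_\emptyset$ are identified with components of $X(b)$.
\item[(F)] $I_x\otimes\Q_\ell$ is the centralizer of a sufficiently divisible power of Frobenius in $\G_{\Q_\ell}$, or in the $\sigma$-centralizer of $b$ if $\ell=p$ \cite[Thm.~6]{KMS}.
\end{itemize}

Over the smooth locus, (C) shows that the tangent bundle and $q^*T_{M_J}$ are subbundles of $\mathrm{Hom}(\mathrm{Fil},H^1_{\rm dR}/\mathrm{Fil})$. They agree in characteristic zero, hence everywhere. With (B) and Proposition \ref{pic}, this gives
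\begin{equation}\label{KS}
\omega_\emptyset=2K_{\sS_\emptyset},\qquad \omega_J=2K_{\sS_J}+(\text{a vertical $\Q$-divisor}).
\end{equation}

\subsection{Minimal points}

\begin{prop}\label{orbits}
Every irreducible component of $\sS_{\emptyset,k}$ contains a minimal point, and the minimal points form one Hecke orbit. The KPZ models satisfy {\rm(4)} and {\rm(5)}.
\end{prop}

\begin{proof}
The second sentence follows from the first. Indeed, every component of $\sS_{J,k}$ then contains $f(x)$ for some minimal $x$. Through $f(x)$ passes exactly one component over each component of $M_{J,k}$, since Schubert varieties are normal. This gives (4), and (A) gives (5). To prove the first sentence we may assume, by (B), that the datum is of Hodge type.

\emph{Step 1.} Let $D$ be the union of a Hecke orbit of components, and $\bar D$ the closure of its image in the Satake compactification of $\mathcal A_{g,k}$. This compactification is stratified by the isomorphism class of $\mu_p^a\times\mathcal B[p]\times(\Z/p)^a$, where $\mathcal B$ is the abelian part and $a$ the toric rank. The strata are quasi-affine \cite[\S6]{O2}. Choose a stratum whose intersection $Y$ with $\bar D$ is closed and non-empty. Then $Y$ is finite.

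Suppose $Y$ contains a boundary point. Lift it to a point $\bar x$ in the closure of $D$ in a toroidal compactification. By \cite[Thm.~4.1.5]{Ma}, the completion at $\bar x$ is that of a relative torus embedding, over a base from which $\mathcal B$ is pulled back. The branches of its special fiber are also pulled back from the base. So $D$ contains the interior of the completed toric fiber through $\bar x$. Its image lies in $Y\cap\mathcal A_g$, which is finite, and yet it specializes to the boundary. This is absurd. Hence $D$ contains a finite Hecke orbit.

Let $x$ be a point with finite Hecke orbit. For large $\ell$, the $\G^\scn(\Q_\ell)$-conjugates of a power of its Frobenius form a bounded set, so this power is central. By (F) we have $\dim I_x=\dim\G$, so $b$ is basic. For basic $b$, every connected component of the locus in $X(b)$ of position at most $t^\lambda$ contains a point of position $\tau$ \cite[Thm.~4.1]{HZ}. By (E), $D$ contains a minimal point. Hence so does each of its components.

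\emph{Step 2.} All minimal points are isogenous. We recall the argument of \cite[\S4.4]{Ki} and \cite[\S7.2]{XZ}, which applies here because of (E) and (F). Fix a special point $(\mathbf T,h)$ with $\mathbf T$ a maximal torus that is elliptic at $p$. For $x$ minimal, $I_x$ is an inner form of $\G$, isomorphic to $\G$ away from $p$ and $\infty$. So $\mathbf T$ transfers to $I_x$. The filtration of the isocrystal given by $\mu_h$ is admissible, because its Harder--Narasimhan parabolic contains the elliptic torus $\mathbf T_{\Q_p}$. By (E), a point isogenous to $x$ lifts to a point $y$ with this filtration, and the action of $\mathbf T$ lifts as well.

The special points $y$ and $(\mathbf T,h)$ differ by a $\mathbf T$-torsor which is trivial over $\R$ and trivial as a $\G$-torsor. Its class in $H^1(\Q,I_x)$ has trivial abelianization and trivial real component, so it is trivial \cite[\S5]{Bo}. Twisting an abelian variety by a torsor commutes with reduction. Thus $x$ is isogenous to the reduction of $(\mathbf T,h)$.

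\emph{Step 3.} Let $\mathcal J\subset I_x(\Q_p)$ be an Iwahori subgroup. By (E) and weak approximation for $I_x^\scn$, the Hecke orbits of minimal points on the whole Shimura variety form the set
\[
I_x(\Q)\backslash I_x(\A_f)/I_x^\scn(\A_f)\,\mathcal J\rK^p .
\]
The connected components form the set $\G(\Q)_+\backslash\G(\A_f)/\G^\scn(\A_f)\rK_p\rK^p$. Both are the same quotient of the abelianized group $H^0_{\rm ab}(\A_f)$, which is insensitive to inner twisting. Indeed, both Iwahori subgroups map onto the kernel of the Kottwitz map. Both groups of rational points map onto the elements of $H^0_{\rm ab}(\Q)$ whose real component comes from the center. Every connected component has non-empty special fiber, as it contains special points. By Step 1 it contains an orbit of minimal points, and so it contains exactly one.
\end{proof}

\subsection{Split curves}
A curve in the special fiber of a model is \emph{split} if it lifts to all levels $\rK^p$. By (E), the test curves give split curves through a minimal point.

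\begin{lemma}\label{split}
After a finite cover, the shtuka on a split curve $C$ in $\sS_{J,k}$ comes from a curve in $\Fl_J$ with constant isocrystal $b$. We have $\omega_J\cdot C=(p-1)\Delta_J\cdot C>0$. If $J=\emptyset$, then $\omega_s\cdot C=e_s$.
\end{lemma}

\begin{proof}
On the cover (B), the $\ell$-adic monodromy of $C$ is central in the derived group, hence finite. After a finite cover, the abelian scheme is therefore isogenous to a constant one \cite[Thm.~2.1]{O1}. The crystalline tensors are Frobenius invariant, so they are constant too. The shtuka thus gives a map to $\Fl_J$. It is non-constant, since otherwise $C$ would be contracted in $\mathcal A_g$.

The perfection of $M_{J,k}$ is equivariantly identified with the admissible locus in $\Fl_J$ \cite{AGLR}. The bundles $\LL_s$ and $\Delta_s$ have the same torus weight at each fixed point, namely the signed sum of the vector parts of the affine roots by which the two lattices differ. So their difference is equivariantly trivial on each Schubert variety. The same holds for $\LL_J$ and $\Delta_J$. By (D), $\omega_s$ and $\omega_J$ are the relative determinants at $g$ and $\Phi g$, and the formulas follow.
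\end{proof}

\subsection{Hecke averages}
\begin{para}\label{convex}
For $g\in\G^\scn(\A_f^p)$, let $p_1,p_2$ be the finite \'etale maps of the Hecke correspondence, and put $T_g=(\deg p_1)^{-1}p_{1*}p_2^*$. This operator acts on divisors and divisor classes of any model, preserves Cartier and nef classes, and commutes with change of parahoric. If $C$ is split, $T_gA\cdot C$ is an average of the degrees of $A$ on Hecke translates of $C$. In particular it is at least $1$ if $A$ is an ample line bundle. The same holds for products and convex combinations of the $T_g$.
\end{para}

\begin{prop}\label{average}
There is a convex combination $T$ of the $T_g$ with the following properties.
\begin{itemize}
\item[(a)] For a vertical divisor $V$ on $\sS_\emptyset$, the $T^nV$ converge to the pullback of a vertical divisor on $M$.
\item[(b)] For $A\in\Cl(\sS_\emptyset)_\R$, the $T^nA$ span a finite-dimensional space and converge in it to a class $\bar A\in q^*\Cl(M)_\R$.
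\item[(c)] If $\bar A$ is Cartier at a minimal point, then $\bar A=\sum_{s\in S^a}c_s\omega_s$ for some $c_s\in\R$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Y$ be the generic fiber, viewed over $\mathbb C$, and let $\bar Y$ be a smooth compactification. By Zucker's conjecture \cite{Lo,SS} and the decomposition theorem, the image of $H^i(\bar Y)\to H^i(Y)$ is the image of the finite-dimensional space $\mathcal H^i$ of $L^2$ harmonic forms. On $\mathcal H^i$ the operator $T_g$ has norm at most one and adjoint $T_{g^{-1}}$. A form fixed by $T_g$ has equal pullbacks under $p_1$ and $p_2$.

A form fixed by all $T_g$ is thus invariant under the elements of $\G^\scn(\Q)$ in an open subgroup at $p$. These are dense in $\G^\scn(\R)$. There are no invariant $1$-forms on $X$. The invariant $2$-forms are spanned by the K\"ahler forms of the irreducible factors, whose classes lie in the image of $q^*\Cl(M)_\R$.

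On the coefficients of vertical divisors, $T_g$ acts by a stochastic matrix. By Proposition \ref{orbits}, the common fixed vectors are the pullbacks from $M$.

Choose a finite symmetric set of elements $g$ which has the same fixed vectors on these three spaces as the whole group. Let $T_0$ be the average of their operators and put $T=(1+T_0)/2$. On each of the three spaces, $T^n$ converges to a projection onto the fixed vectors. This proves (a).

The space $\Cl(\sS_\emptyset)_\R$ has a $T$-stable filtration with three graded pieces. They are a quotient of the vertical divisors, a subquotient of $\Pic^0(\bar Y)_\R$, and a subquotient of $\mathcal H^2$. The second is killed by the characteristic polynomial of $T$ on $H^1(\bar Y)$. So on $\Cl(\sS_\emptyset)_\R/q^*\Cl(M)_\R$, the operator $T$ satisfies a polynomial whose roots have absolute value less than one. It is the identity on $q^*\Cl(M)_\R$. This proves (b).

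In (c), $\bar A$ comes from a class on $M$ which is Cartier at $\tau$, since $q$ is smooth. The Cartier locus is open and $\II$-stable, so it is all of $M$. Now apply Proposition \ref{pic}(b).
\end{proof}

\section{Uniqueness}\label{s:U}

Let $\sS'$ be a model of level $J$ satisfying (1). We use the same symbol for its component which corresponds to $\sS_J$. Whether a birational map is a morphism can be checked over $\OO$, one component at a time.

Let $\Gamma$ be the normalization of the closure of the diagonal in $\sS_J\times\sS'$, with projections $r:\Gamma\to\sS_J$ and $r':\Gamma\to\sS'$. A point of either model with values in a discrete valuation ring lifts to the tower over the strict henselization. So (1) and the valuative criterion show that $r$ and $r'$ are projective. The two towers have the same pullback to $\Gamma$, since both pullbacks are normalizations. Hence every curve contracted by $r$ or by $r'$ is split.

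\subsection{Iwahori level}
Here $J=\emptyset$, we write $\sS=\sS_\emptyset$, and we assume that $\sS'$ satisfies (2).

\begin{prop}\label{local}
The birational map $\sS\dashrightarrow\sS'$ is an isomorphism near every minimal point $x$.
\end{prop}

\begin{proof}
Both schemes are Gorenstein. Let $D$ be the vertical Cartier divisor on $\Gamma$ with local equation $\xi/\xi'$, where $\xi$ and $\xi'$ generate $\omega_\sS$ and $\omega_{\sS'}$. Its class is $r'^*K_{\sS'}-r^*K_\sS$. Since $(\sS,\sS_k)$ is log canonical and $\sS'_k$ is reduced, $r'_*D\ge0$. By \eqref{KS} and Lemma \ref{split}, $-D$ has positive degree on each curve contracted by $r'$. Hence $D\ge0$.

Take the valuation $\nu$ of Lemma \ref{flag} on an \'etale neighborhood of $x$. Let $y\in\Gamma$ and $x'\in\sS'$ be its centers; they are closed points. The form $\xi'$ is logarithmic near $x'$, so $\nu(\xi'/\xi)\ge0$. As $D\geq0$, it follows that $y$ is not in the support of $D$. By the negativity lemma, the fiber of $r'$ over $x'$ misses $D$, so it contains no curve. Thus $\sS'\dashrightarrow\sS$ is defined at $x'$ and sends $x'$ to $x$, and $\xi/\xi'$ is a unit at $x'$.

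We claim that $x'$ corresponds under (2) to the point $\tau$. Otherwise Proposition \ref{lc} gives a function $z$ on an \'etale neighborhood of $x'$, vanishing at $x'$, with $\xi'/z$ logarithmic. Then $\nu(z)\le0$ by Lemma \ref{flag}, a contradiction.

Let $E'/E$ be a large finite extension. Let $U$ and $U'$ be the sets of $\OO_{E'}$-points of $\sS$ and $\sS'$ which reduce to $x$ and $x'$. These are compact open subsets of the $p$-adic manifold of $E'$-points of the generic fiber, and $U'\subset U$. Both are identified with the tube of $\tau$ in $M$, compatibly with the measures defined by generators of the dualizing sheaves. Hence
\[
\int_{U'}|\xi|=\int_{U'}|\xi'|=\int_U|\xi| .
\]
So $U-U'$ is open of measure zero, and is empty. Every closed point of the special fiber of the graph lifts to some $\OO_{E'}$-point. Hence $r^{-1}(x)=\{y\}$, and Zariski's main theorem finishes the proof.
\end{proof}

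\begin{para}\label{iwahori}
\emph{Proof of Theorem \ref{compl}(a), and of Theorem \ref{main} at Iwahori level.} By Propositions \ref{orbits} and \ref{local}, the components of $\sS_k$ are identified with a Hecke-stable set of components of $\sS'_k$. Suppose there are no others; this is the case if $\sS'$ satisfies (4). Then the two models are isomorphic in codimension one and have the same divisor classes. We must show that they are equal.

Let $A$ be an ample line bundle on $\sS'$ and $\bar A$ its average. On $\sS'$, the class $\bar A$ is Cartier and nef, and by \ref{convex} it has degree at least one on each split curve. By Proposition \ref{local} it is Cartier at the minimal points of $\sS$. So on $\sS$ we have $\bar A=\sum c_s\omega_s$.

The divisor $N=r^*\bar A-r'^*\bar A$ is exceptional for both $r$ and $r'$. As $-N$ is $r$-nef, $N\ge0$. A test curve passes through a minimal point, so its strict transform is not contained in $N$. Hence $\bar A$ is non-negative on the test curves. By Lemma \ref{split} and Proposition \ref{cone}, it is non-negative on all split curves in $\sS_k$. In particular $N$ is $r'$-nef, so $N\le0$.

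Thus $N=0$. A curve contracted by $r$ would now give a split curve in $\sS'_k$ on which $\bar A$ has degree zero. So $r$ is an isomorphism. Then $r':\sS\to\sS'$ is small, and $K_\sS=r'^*K_{\sS'}$. Since $K_\sS$ is positive on split curves, $r'$ is an isomorphism. \qed
\end{para}

\subsection{General parahoric level}
\begin{para}\label{quotient}
\emph{Proof of Theorem \ref{compl}(b).} Let $f':\sS_\emptyset\to\sS'$ be the given map. It suffices to show that $f'$ contracts every curve contracted by $f$. Indeed, $\sS_\emptyset\to\Gamma$ is proper and surjective, so $r$ is then finite and hence an isomorphism. The curves contracted by $f$ are exactly the split $J$-curves, by Lemma \ref{split}.

Let $A$ be an ample line bundle on $\sS'$, and let $\bar A$ be the average of $f'^*A$. It is nef, it is pulled back from $\sS'$, and it is a combination of the $\omega_s$. By \ref{convex}, a split curve is contracted by $f'$ if and only if $\bar A$ has degree zero on it.

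By Proposition \ref{pic}(a), there is a combination $A_J$ of the $\omega_{J,j}$ such that $\bar A-f^*A_J$ is trivial on the generic fiber. Pullback by a finite map is injective on real Picard groups. So this class is represented by a vertical Cartier divisor $V$ which is pulled back from $\Gamma$. Replacing $V$ by $\lim T^nV$ preserves this property and the class. We may thus assume that $V=q^*V_M$, with $V_M$ vertical and Cartier on $M$. Write the class of $V_M$ as $-\sum c_s\LL_s$. Then $\sum_{s\in S_j}c_s=0$, and on split $J$-curves
\[
\bar A\cdot C=V\cdot C=\sum c_se_s .
\]
We apply Lemma \ref{algebra}. Condition (i) holds because $\bar A$ is nef.

For (ii), let $\lambda$ be $J$-dominant, and let $\lambda'$ be obtained by applying $w_J$ on one $\Q_p$-simple factor. By Lemma \ref{finite}, the components of $\sS_{\emptyset,k}$ over $M^\lambda$ and $M^{\lambda'}$ are generically finite over $\sS_{J,k}$. Their images are components over the same component of $M_{J,k}$. By Proposition \ref{orbits} we can choose one of each with the same image. At the generic point of that image, $\Gamma$ agrees with $\sS_J$, and the special fibers of $\sS_\emptyset$ and $\sS_J$ are reduced. So $V$ has the same coefficient along the two components. By Proposition \ref{pic}(c), this is (ii).

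Hence $\bar A$ has degree zero on all split $J$-curves, as required. \qed
\end{para}

\begin{para}
\emph{Proof of Theorem \ref{main}.} Existence follows from \cite{KPZ} and Proposition \ref{orbits}. Let $\sS'$ satisfy (1), (2), (4) and (5). By \ref{iwahori}, the Iwahori model in (5) is the KPZ model. By \ref{quotient}, there is then a projective birational morphism $r':\sS_J\to\sS'$. By (4) it contracts no component, so it is small.

Suppose it contracts a curve, and lift this curve to a split curve $C$ in $\sS_{\emptyset,k}$. With $\bar A$ as in \ref{quotient}, we have $\bar A\cdot C=0$ and $f^*\omega_J\cdot C>0$. Both degrees are linear in $\mathbf d(C)$, and $\bar A$ is nef. By Proposition \ref{cone}, the same two statements hold for some test curve $C_0$. Thus $f(C_0)$ is a curve which is contracted to a point $x'\in\sS'$. It passes through the image $x$ of a minimal point.

Let $n_J$ be the number of components of $M_{J,k}$. There are $n_J$ distinct components of $\sS_{J,k}$ through $x$, and their images pass through $x'$. By (2), these are all the branches at $x'$. Let $\mathcal V_x,\mathcal V_{x'}\subset\Q^{n_J}$ be the spaces of vertical divisors which are $\Q$-Cartier at $x$ and at $x'$. As $r'$ is small, $\mathcal V_{x'}\subset\mathcal V_x$. The point $x$ lies over the closed orbit of $M_J$, so $\mathcal V_x$ is the space of vertical divisors which are $\Q$-Cartier on all of $M_J$. By (2), $\mathcal V_{x'}$ has at least that dimension. Hence $\mathcal V_{x'}=\mathcal V_x$.

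By \eqref{KS}, $\omega_J=2K_{\sS_J}+V$ with $V$ vertical. By (2) and Proposition \ref{pic}(a), $2K_{\sS'}+V'$ is $\Q$-Cartier at $x'$ for some vertical $V'$. Then $V-V'$ lies in $\mathcal V_x=\mathcal V_{x'}$. So $2K_{\sS'}+V$ is $\Q$-Cartier at $x'$, and its pullback is $\omega_J$. This contradicts $\omega_J\cdot f(C_0)>0$. Therefore $r'$ is an isomorphism. \qed
\end{para}

\begin{para}
\emph{Proof of Theorem \ref{compl}(c).} Here $\omega_J=2K_{\sS_J}$. As in the proof of Proposition \ref{local}, the divisor $D$ of $\xi/\xi'$ is effective. By proper base change for nearby cycles along $r$ and $r'$, the two special fibers have the same compactly supported $\ell$-adic cohomology. So they have the same number of points over large finite fields. The two models have the same $\OO_{E'}$-points, and by Weil's formula this set has the same volume for $|\xi|$ and for $|\xi'|$. Since $|\xi|\le|\xi'|$, we get $D=0$. Then $r'$ is an isomorphism by Lemma \ref{split}. The map $r$ is proper, birational and \'etale, so it is an isomorphism too. \qed
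\end{para}

\subsection{Examples}
\begin{para}
\emph{Proof of Proposition \ref{examples}.} Let $F$ be the cubic subfield of $\Q(\zeta_7)$ and let $p=7$. Let $B$ be a quaternion algebra over $F$ which is split at $p$ and at exactly two real places. Take $\G=\Res_{F/\Q}(B^\times/F^\times)$ and $\rK_p=\mathrm{PGL}_2(\OO_{F_p})$. Then $E=F_p$. Let $\pi_1,\pi_2$ be the conjugates of a uniformizer which correspond to the two split places.

Let $\widetilde\MM$ be the splitting model. Its $R$-points are the chains $L\subset L_1\subset R[u]^2$ with invertible quotients on which $u$ acts by $\pi_1$ and $\pi_2$. It is a $\mathbb P^1$-bundle over $\mathbb P^1$. The equivariant map $\widetilde\MM\to\MM$ forgetting $L_1$ contracts just the line over $L=u\,k[u]^2$. Pulling it back by $q$, which is surjective for the KPZ model, gives a smooth model $\sS'$ that is a non-trivial small modification of the KPZ model. It satisfies (1), (2) and (4). It also satisfies (3): take the trivial torsor and the map $(g,x)\mapsto gy$, where $y\in\MM(\OO_E)$ is a section of the open orbit.

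For the second example, take a Shimura curve over $\Q$ whose quaternion algebra is ramified at $p$. Its parahoric subgroup is an Iwahori subgroup, and $\MM$ is semistable. By Cherednik--Drinfeld uniformization, every point of the special fiber has finite $\G(\A_f^p)$-orbit at each level. Blow up the orbit of a closed point of the smooth locus. The result is again a semistable model, so it satisfies (1) and (2). \qed
\end{para}

\begin{thebibliography}{MSTWW}
\bibitem[AGLR]{AGLR} J. Ansch\"utz, I. Gleason, J. Louren\c co, T. Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.
\bibitem[B+]{B+} B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).
\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
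\bibitem[Bo]{Bo} M. Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc. 132 (1998).
\bibitem[D1]{D1} P. Daniels, P. van Hoften, D. Kim, M. Zhang, \emph{On a conjecture of Pappas and Rapoport}, arXiv:2403.19771.
\bibitem[D2]{D2} P. Daniels, P. van Hoften, D. Kim, M. Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.
\bibitem[DY]{DY} P. Daniels, A. Youcis, \emph{Canonical integral models for Shimura varieties of abelian type}, Forum Math. Sigma 13 (2025).
\bibitem[GLX]{GLX} I. Gleason, D. G. Lim, Y. Xu, \emph{The connected components of affine Deligne--Lusztig varieties}, arXiv:2208.07195.
\bibitem[GHR]{GHR} U. G\"ortz, X. He, M. Rapoport, \emph{Extremal cases of Rapoport--Zink spaces}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[GY]{GY} U. G\"ortz, C.-F. Yu, \emph{The supersingular locus in Siegel modular varieties with Iwahori level structure}, Math. Ann. 353 (2012).
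\bibitem[HaR]{HaR} T. Haines, T. Richarz, \emph{Normality and Cohen--Macaulayness of parahoric local models}, J. Eur. Math. Soc. 25 (2023).
\bibitem[HW]{HW} N. Hara, K. Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. 11 (2002).
\bibitem[HeR]{HeR} X. He, M. Rapoport, \emph{Stratifications in the reduction of Shimura varieties}, Manuscripta Math. 152 (2017).
\bibitem[HZ]{HZ} X. He, R. Zhou, \emph{On the connected components of affine Deligne--Lusztig varieties}, Duke Math. J. 169 (2020).
\bibitem[vH]{vH} P. van Hoften, \emph{Mod $p$ points on Shimura varieties of parahoric level}, arXiv:2010.10496.
\bibitem[Ki]{Ki} M. Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. 30 (2017).
\bibitem[KMS]{KMS} M. Kisin, K. Madapusi Pera, S. W. Shin, \emph{Honda--Tate theory for Shimura varieties}, Duke Math. J. 171 (2022).
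\bibitem[KP]{KP} M. Kisin, G. Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES 128 (2018).
\bibitem[KPZ]{KPZ} M. Kisin, G. Pappas, R. Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, arXiv:2409.03689.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[Le]{Le} B. Levin, \emph{Local models for Weil-restricted groups}, Compos. Math. 152 (2016).
\bibitem[Lo]{Lo} E. Looijenga, \emph{$L^2$-cohomology of locally symmetric varieties}, Compos. Math. 67 (1988).
\bibitem[MSTWW]{MSTWW} L. Ma, K. Schwede, K. Tucker, J. Waldron, J. Witaszek, \emph{An analog of adjoint ideals and PLT singularities in mixed characteristic}, arXiv:1910.14665.
\bibitem[Ma]{Ma} K. Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
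\bibitem[MY]{MY} K. Madapusi, A. Youcis, \emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.
\bibitem[O1]{O1} F. Oort, \emph{Subvarieties of moduli spaces}, Invent. Math. 24 (1974).
\bibitem[O2]{O2} F. Oort, \emph{A stratification of a moduli space of abelian varieties}, in Moduli of abelian varieties, Progr. Math. 195 (2001).
\bibitem[P1]{P1} G. Pappas, \emph{Arithmetic models for Shimura varieties}, Proc. ICM 2018; arXiv:1804.04717.
\bibitem[P2]{P2} G. Pappas, \emph{On integral models of Shimura varieties}, Math. Ann. 386 (2023).
\bibitem[PR1]{PR1} G. Pappas, M. Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008).
\bibitem[PR2]{PR2} G. Pappas, M. Rapoport, \emph{$p$-adic shtukas and Shimura varieties}, Camb. J. Math. 12 (2024).
\bibitem[Pe]{Pe} S. Peng, \emph{On the Gorenstein property of local models for $\mathrm{GL}_n$}, arXiv:2611.34580.
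\bibitem[SS]{SS} L. Saper, M. Stern, \emph{$L_2$-cohomology of arithmetic varieties}, Ann. of Math. 132 (1990).
\bibitem[VZ]{VZ} A. Vasiu, T. Zink, \emph{Purity results for $p$-divisible groups and abelian schemes over regular bases of mixed characteristic}, Doc. Math. 15 (2010).
\bibitem[XZ]{XZ} L. Xiao, X. Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.
\bibitem[Zh]{Zh} X. Zhu, \emph{On the coherence conjecture of Pappas and Rapoport}, Ann. of Math. 180 (2014).
\end{thebibliography}
\end{document}
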